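\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\def\cD{{\cal D}}
\def\cE{{\cal E}}
\def\cH{{\cal H}}
\def\bR{{\mathbb R}}
\def\bj{\bar\jmath}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\begin{document}
\begin{center}
{\Large\bf The Averaged Null Energy Condition\\[8pt]
for Conformal Field Theories with a Defect}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent
{\small {\bf Abstract.} We prove the averaged null energy condition for
unitary conformal field theories in $d\ge3$ dimensions in the presence of a
conformal defect of codimension at least two. It holds along every null line
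skew to the defect, in a dense set of states containing the defect vacuum. We
assume locality, convergence of the operator product expansions, and the
existence of a scalar field whose product with itself contains no conserved
current besides the energy-momentum tensor. No bound on the Regge limit is
assumed. It follows that the coefficient $h$ of the one-point function of the
energy-momentum tensor is non-negative, as has been conjectured. Moreover, $h$
is strictly positive unless the displacement operator vanishes.}

\section{Introduction}

The averaged null energy condition (ANEC) requires
\begin{equation}\label{anec}
 \int_{-\infty}^{\infty}\langle T_{\mu\nu}(\gamma(s))\rangle\,
 \dot\gamma^\mu\dot\gamma^\nu\,ds\ \ge\ 0
\end{equation}
for complete, affinely parametrized null geodesics $\gamma$; see \cite{Fliss}
for a recent review. For quantum fields in empty Minkowski spacetime it is by
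now well understood. Much less is known when the fields are coupled to an
external object, such as a Wilson line, an impurity or a plate, although such
objects are the usual source of static negative energy densities.

The simplest interacting systems of this kind are conformal field theories
with a conformal defect \cite{BGLM}. Let the defect occupy a timelike
$p$-plane $x_\perp=0$ of codimension $q=d-p\ge2$, and put $r=|x_\perp|$,
$n=x_\perp/r$. Symmetry fixes the vacuum expectation value of the
energy-momentum tensor up to one number,
\begin{equation}\label{onept}
 \langle T_{ab}\rangle=-(q-1)\,\frac{h\,\eta_{ab}}{r^d}\,,\qquad
 \langle T_{ij}\rangle=\frac{h}{r^d}\big((p+1)\delta_{ij}-d\,n_in_j\big)\,,
\end{equation}
where $a,b$ are parallel and $i,j$ transverse indices. The number $h$ plays
the part of a scaling weight of the defect \cite{Kap}. For local operators the
positivity of the weight is a consequence of the conformal algebra. For defects
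there is no such argument.

We briefly recall what is known. In \cite{Verch} ANEC was derived from general
axioms for massive theories in two dimensions. For higher dimensions,
derivations were given in \cite{FLPW} from the modular Hamiltonians of deformed
wedges, in \cite{HKT} from causality and Rindler positivity, and in \cite{KS}
from the theory of light-ray operators. All of them rest on the Poincar\'e
invariant vacuum, which is annihilated by the integral in \eqref{anec}. A defect
removes this property, and translations along $\gamma$ are in general no longer
symmetries.

In \cite{FOP} ANEC was proved in the presence of boundaries, for geodesics that
stay away from them, but only for the minimally coupled free scalar field.

In \cite{LLMS} the sign of $h$ was found to govern the defect spectrum at large
transverse spin, and it was conjectured that $h\ge0$ in unitary theories. In
\cite{JOBRR} it was observed that this would follow from ANEC in the defect
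vacuum, and would fix the sign of a Weyl anomaly coefficient of surface
defects. To prove ANEC in a generic defect conformal field theory was then posed
as an open problem in \cite{MPR}. We know of no solution. The closest earlier
work is the inversion formula of \cite{LLS}, modelled on \cite{CH}, which
expresses vacuum data through a double discontinuity for spins above an
undetermined threshold.

In the present work we prove ANEC for all null lines skew to a defect of
codimension $q\ge2$, under the assumptions of Section 2.1. Part of the argument
resembles that of Verch \cite{Verch}. There, the integral over a null line is traded
for the integral of a commutator. Locality and a deformation of the contour then
reduce it to a bounded set, where it is evaluated from the fact that
$T_{\mu\nu}$ generates translations. With a defect this cannot be done for
$T_{\mu\nu}$ itself. We apply similar steps to a double integral of an
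auxiliary scalar field along the line, which is positive by construction. The
generating property of $T_{\mu\nu}$ is then needed only at short distances,
where the defect does not affect it. The use of such double integrals goes back
to \cite{KKPZ,KS}, and the idea of combining a sum of squares with the operator
product expansion to \cite{BF}.

Section 2.2 contains comments on the assumptions and three lemmas. ANEC and the
inequality $h\ge0$ are proved in Section 2.3. In Section 3 we show, by Gauss'
law, that $h=0$ forces the displacement operator to vanish. Section 4 contains
some concluding remarks.

\section{ANEC in conformal field theory with a defect}

\subsection{Assumptions}

{\it Notation.} The metric has signature $(-+\dots+)$, and $p\ge1$, $q\ge2$. A
complete null line is {\it skew} if it neither meets the defect nor is parallel
to it.

Dividing the metric by $r^2$ maps the complement of the defect into
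${\rm AdS}_{p+1}\times S^{q-1}$. We transport all fields as primaries, without
anomalous $c$-number terms. A skew line projects onto part of a timelike geodesic
of ${\rm AdS}_{p+1}$ and onto half of a great circle of $S^{q-1}$. The product of
the full geodesic and the full circle is a cylinder $\Sigma$ with metric
$-dt^2+d\theta^2$. We put
$$ t=\alpha+u\,,\qquad \theta=\alpha-u\,, $$
and choose origin and orientation so that the line is $u=0$, $0<\alpha<\pi$. Let
$b$ be its distance from the defect, and let $|\dot\gamma_\perp|=1$. Then
$r=b/\sin\alpha$ and $s=-b\cot\alpha$. Since $T_{\mu\nu}$ has Weyl weight $d-2$,
the integral in \eqref{anec} is $b^{1-d}$ times the expectation value of
\begin{equation}\label{E}
 \cE:=\int_0^\pi(\sin\alpha)^d\;T_{\alpha\alpha}(\alpha,0)\,d\alpha\,.
\end{equation}

We shall also use the coordinates $v=-\cot\alpha$, $U=\tan u$. They describe a
two-plane in another flat conformal frame. Bulk operators restricted to this plane
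decompose into quasi-primaries $O$ of its conformal group, with weights $j$ and
$\bj$ referring to $v$ and $U$, and spin $\ell=j-\bj$. In the flat frame they read
$\hat O=(\sin\alpha)^{2j}(\cos u)^{2\bj}O$. The component $T_{\alpha\alpha}$ has
$j=d/2+1$ and $\bj=d/2-1$, so $\cE=\int\hat T_{vv}(v,0)\,dv$. We write
$\alpha_{12}=\alpha_1-\alpha_2$, $v_{12}=v_1-v_2$ and $\jb x=(1+x^2)^{1/2}$.

\medskip
We consider a unitary conformal field theory with a defect, for which the
following holds on each cylinder $\Sigma$.

\begin{itemize}
\item[(i)] A separable Hilbert space $\cH$ carries a unitary representation of the
covering group of $SO(p,2)\times SO(q)$, with an invariant unit vector $\Omega$.
The generator $H$ of translations in $t$ is non-negative and has pure point
spectrum. We denote by $J$ the generator of rotations in $\theta$, and by $\cD$
the linear span of the joint eigenvectors of $H$ and $J$.

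\item[(ii)] The bulk operators are covariant sesquilinear forms on $\cD$. With
$A=H-J$ and $B=H+J$,
$$ O(\alpha,u)=e^{i(\alpha A+uB)}\,O(0,0)\,e^{-i(\alpha A+uB)}\,. $$
Among them is a hermitian, symmetric tensor $T_{\mu\nu}$, conserved away from the
defect.

\item[(iii)] There is a hermitian scalar primary $\phi$ of dimension $\Delta>0$
such that $e^{-\tau H}\phi(0,0)\psi$ belongs to $\cH$ for $\tau>0$ and
$\psi\in\cD$ (convergence of the defect expansion).
\end{itemize}

For $\psi\in\cD$, insertion of a complete set of states thus defines
$$ W(\alpha_1,\alpha_2,u):=
 \langle\psi,\phi(\alpha_1,u/2)\,\phi(\alpha_2,-u/2)\,\psi\rangle $$
for $\Im\alpha_{12}=\Im u<0$. In the flat frame we put $w=2\tan(u/2)$ and
\begin{align}
 F(v_1,v_2,w)&:=\langle\psi,\hat\phi(v_1,w/2)\,\hat\phi(v_2,-w/2)\,\psi\rangle
   =\big(\sin\alpha_1\sin\alpha_2\cos^2\tfrac u2\big)^{\Delta}\,W\,,\nonumber\\
 g(v_1,v_2,w)&:=(-v_{12}w)^\Delta F=(-\sin\alpha_{12}\sin u)^\Delta\,W\,.
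 \label{g}
\end{align}
Powers are continued from Euclidean configurations, where they are positive.

\begin{itemize}
\item[(iv)] The distributional boundary values of $W(\alpha_1,\alpha_2,u)$ and
$W(\alpha_2,\alpha_1,-u)$ agree at real points with $0<|\alpha_{12}|<\pi$,
$0<|u|<\pi$ and $\alpha_{12}u<0$ (locality).

\item[(v)] At short distances, $g$ is given by the operator product expansion of
the bulk theory, $g={\rm const}+\sum_Og_O$, where
\begin{equation}\label{ope}
 g_O=c_O\,(-v_{12}w)^{\bj}\,v_{12}^{\ell}\int_0^1\!\!\int_0^1
 \big\langle\psi,\hat O\big(v_2+sv_{12},(s'-\tfrac12)w\big)\psi\big\rangle\,
 d\mu_j(s)\,d\mu_{\bj}(s')\,.
\end{equation}
Here $\mu_j$ is the probability measure proportional to $(s(1-s))^{j-1}ds$. The
expansion converges absolutely in the following sense. Write
$$ g_O=(-\sin\alpha_{12}\sin u)^{\bj}(\sin\alpha_{12})^{\ell}R_O\,, $$
so that $R_O$ is holomorphic near $\alpha_{12}=u=0$. There is $\delta_0\in(0,1)$
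with
\begin{equation}\label{abs}
 \sum_O(2\delta_0)^{j+\bj}\sup|R_O|<\infty\,,
\end{equation}
the supremum being over complex $|\alpha_{12}|,|u|<\delta_0$ and
$\alpha_1+\alpha_2$ in any fixed bounded set.

\item[(vi)] The coefficient $c_T$ of $\hat T_{vv}$ in \eqref{ope} is negative
(Ward identity).

\item[(vii)] $T_{\mu\nu}$ is the only conserved current of spin $\ge2$ in
$\phi\times\phi$. If $\Delta<3$, we only require that it be the only one of
spin $2$.
\end{itemize}

\subsection{Comments and some implications}

Conditions (i)--(iii) express reflection positivity in radial quantization about
a point of the defect; $\cD$ is spanned by the defect operators. The points in
(iv) are spacelike separated.

Formula \eqref{ope} is the usual sum over the descendants of a quasi-primary. The
bound \eqref{abs} is the standard convergence of the expansion \cite{PRER,LMT}.
It comes from quantizing on a small sphere around the two fields and applying the
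Cauchy--Schwarz inequality to the mutually orthogonal families. We use it only
when {\it both} $\alpha_{12}$ and $u$ are small. No light-cone expansion at finite
null separation is assumed.

Condition (vi) is the short-distance form of the statement that $T_{\mu\nu}$
generates the translations of $\phi$. The Ward identity makes $c_T$ a positive
multiple of $-\Delta/C_T$, where $C_T>0$ normalizes the two-point function of
$T_{\mu\nu}$ \cite{OP}.

Condition (vii) concerns only the bulk theory. Currents of higher spin are
characteristic of free theories \cite{MZ}. Its second half covers, for instance,
the free scalar field in $d<8$, whatever the interactions on the defect.

Modulo derivatives in $v$ and $U$, the family of a bulk primary is spanned by
transverse derivatives of its components. The unitarity bounds of the bulk theory
therefore give $j,\bj>0$ in \eqref{ope}, and
\begin{equation}\label{unit}
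 \ell\ge2\quad\Longrightarrow\quad\bj\ge d/2-1\,,
\end{equation}
with equality only for the component $O_{v\dots v}$ of a conserved current.

From now on $\psi\in\cD$ is fixed, and constants may depend on it. Choose an
orthonormal basis of joint eigenvectors of $A$ and $B$, with eigenvalues
$a_k,b_k$, such that $\psi$ has only finitely many non-zero components $\psi_k$.
Then
\begin{align}
 W&=\sum_{k,l}\overline{\psi_k}\,\psi_l\;
   e^{i(a_k-a_l)(\alpha_1+\alpha_2)/2}\;G_{kl}(\alpha_{12},u)\,,\label{W}\\
 G_{kl}(\alpha,u)&=\sum_{k'}\phi_{kk'}\phi_{k'l}\,
   \exp\Big[-i\Big(a_{k'}-\frac{a_k+a_l}2\Big)\alpha
            -i\Big(b_{k'}-\frac{b_k+b_l}2\Big)u\Big]\,.\label{G}
\end{align}
By polarization, (iv) and (v) apply to each $G_{kl}$.

\begin{Lemma}\label{tube}
The series \eqref{G} converges absolutely for $-\delta_0/2<\Im\alpha,\Im u<0$.
It is holomorphic there, and
$$ |G_{kl}(\alpha,u)|\le C\,|\Im\alpha\cdot\Im u|^{-\Delta}\,. $$
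\end{Lemma}
\begin{proof}
By the Cauchy--Schwarz inequality it suffices to treat $k=l$ and purely imaginary
arguments. Fix $0<\tau<\delta_0$. The function
$$ \theta\longmapsto G_{kk}\Big(\frac{-i\tau+\theta}2,\frac{-i\tau-\theta}2\Big) $$
is the Fourier transform of a finite positive measure. By (v) it continues
holomorphically to the disc $|\theta|<\tau$. A Fourier transform of a positive
measure with this property converges absolutely in the strip $|\Im\theta|<\tau$
\cite[Thm.~7.1.1]{Luk}. Hence the series for $G_{kk}(-ia,-ib)$ converges whenever
$a,b>0$ and $a+b=\tau$, and its sum is given by (v). By \eqref{g} and \eqref{abs},
this sum is at most $C(ab)^{-\Delta}$.
\end{proof}

For small $\delta>0$ we introduce a sector and a contour in it,
$$ S:=\{v:\ |\Im v|<2\delta\jb{\Re v}\}\,,\qquad
   \Gamma:=\{x+i\delta\jb x:\ x\in\bR\}\,. $$
Both $\Gamma$ and its complex conjugate $\Gamma^*$ are oriented by increasing $x$.
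Let $v\in S$, $x=\Re v$ and $\alpha^0=\alpha(x)$. From $d\alpha/dv=(1+v^2)^{-1}$
we get
\begin{equation}\label{alpha}
 \sin\alpha^0=\jb x^{-1},\qquad |\alpha-\alpha^0|\le C\delta\sin\alpha^0\,,\qquad
 \Im\alpha\asymp\jb x^{-2}\,\Im v\,,
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants. If
$\Im v_1<0<\Im v_2$ and $\lambda>0$, then $\alpha_{12}$ and $-\lambda/v_{12}$ both
have negative imaginary part. So Lemma \ref{tube} defines
$$ g_\lambda(v_1,v_2):=g(v_1,v_2,-\lambda/v_{12}) $$
at such points of $S\times S$, provided $\lambda/|v_{12}|$ is small. The next lemma
brings in locality and gives control at lightlike infinity.

\begin{Lemma}\label{cont}
Let $\delta,w_0>0$ be sufficiently small, and put $\lambda_0=\delta w_0/4$. For
$0<\lambda\le\lambda_0$ the function $g_\lambda$ continues holomorphically to
$$ \{(v_1,v_2)\in S\times S:\ |v_{12}|>\lambda/w_0\}\,. $$
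The continuation is symmetric in $v_1,v_2$ and bounded uniformly in $\lambda$.
\end{Lemma}
\begin{proof}
Where $|\alpha_{12}|<\delta_0$, the continuation and the bound are provided by (v).
There is no ambiguity of branches, because
$$ -\sin\alpha_{12}\sin u=\lambda\sin\alpha_1\sin\alpha_2\cos^2(u/2) $$
has small argument.

For the region $|\alpha_{12}|>\delta_0/2$ we use the edge-of-the-wedge theorem
\cite{Rud} in the following form. Let $G_\pm$ be holomorphic on the parts of the
unit bidisc where $\pm\Im z_1,\pm\Im z_2>0$. Suppose that they are bounded by
$|\Im z_1\Im z_2|^{-\Delta}$ and have the same boundary value. Then they have a
common holomorphic extension to a smaller bidisc, and both this bidisc and a bound
for the extension depend only on $\Delta$. (The bound follows from the closed
graph theorem, since such pairs span a Banach space in the weighted supremum
norm.)

Let $(\alpha^0,u^0)$ be real, with $\delta_0/4\le|\alpha^0|<\pi$,
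$\alpha^0u^0<0$ and $|u^0|$ small. We apply the theorem to $G_{kl}(\alpha,u)$ and
$G_{kl}(-\alpha,-u)$, after rescaling $\alpha-\alpha^0$ and $u-u^0$ by small fixed
multiples of $\pi-|\alpha^0|$ and $|u^0|$. Its hypotheses hold by (iv) and Lemma
\ref{tube}. We obtain $\kappa>0$, independent of $(\alpha^0,u^0)$, such that
$G_{kl}$ continues to the bidisc
\begin{equation}\label{bidisc}
 |\alpha-\alpha^0|<\kappa\,(\pi-|\alpha^0|)\,,\qquad |u-u^0|<\kappa\,|u^0|\,.
\end{equation}
There it satisfies
\begin{equation}\label{bd}
 G_{kl}(\alpha,u)=G_{kl}(-\alpha,-u)\,,\qquad
 |G_{kl}|\le C\,\big[(\pi-|\alpha^0|)\,|u^0|\big]^{-\Delta}.
\end{equation}
These continuations are compatible, since a non-empty intersection of two such
bidiscs is convex and contains real points.

Now let $v_1,v_2\in S$ with $|\alpha_{12}|>\delta_0/2$, and put $x_i=\Re v_i$.
For small $\delta$ we have $|\alpha_{12}^0|\ge\delta_0/4$, and
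$$ \sin\alpha_1^0+\sin\alpha_2^0\le\pi-|\alpha_{12}^0|\,,\qquad
 \frac{\jb{x_1}+\jb{x_2}}{|x_1-x_2|}
 =\frac{\sin\alpha_1^0+\sin\alpha_2^0}{|\sin\alpha_{12}^0|}
 \le\frac1{|\sin(\alpha_{12}^0/2)|}\,. $$
By \eqref{alpha} and the first inequality, $\alpha_{12}$ differs from
$\alpha_{12}^0$ by at most $C\delta(\pi-|\alpha_{12}^0|)$. By the second,
$-\lambda/v_{12}$ differs from $-\lambda/(x_1-x_2)$ by a relative error at most
$C\delta$. For small $\delta$, the point $(\alpha_{12},u)$ therefore lies in the
bidisc \eqref{bidisc} around the real spacelike point determined by $x_1,x_2$.
Now \eqref{g}, \eqref{W} and \eqref{bd} give the continuation, its symmetry and a
uniform bound.

On the overlap of the two regions, both definitions continue the original
function from $\Im v_1<0<\Im v_2$, so they agree. The symmetry extends to the
whole domain by analyticity.
\end{proof}

The last lemma will show that operators of spin less than two drop out.

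\begin{Lemma}\label{mom}
Let $n\ge0$ and $N$ be integers, $m=2n+3$ and $0\le s\le1$. Let $\chi$ be
holomorphic on $S$ with $\chi(v)=O(\jb{\Re v}^{-2j})$, where $2j>N$. Put
$$ I:=\int_\bR dv\oint_{|y|=\delta\jb v/2}dy\ \,
      y^{N-m}\,v^n(v+y)^n\,\chi(v+sy)\,. $$
Then $I=0$ if $N<2$, and also if $n=0$ and $N>2$. If $N=2$, then
$$ I=2\pi i\,(-1)^n\,\big(s(1-s)\big)^n\int_\bR\chi(v)\,dv\,. $$
\end{Lemma}
\begin{proof}
The integrand is a closed two-form. Deform the domain of integration by
$(v,y)\mapsto(v-\sigma sy,y)$, $0\le\sigma\le1$. The argument of $\chi$ stays in
$S$, and the boundary terms at $|v|=R$ are $O(R^{N-1-2j})$. Hence
$$ I=\int_\bR dv\,\chi(v)\oint dy\ y^{N-m}\,(v-sy)^n\,\big(v+(1-s)y\big)^n\,. $$
The inner integral is $2\pi i$ times the coefficient of $y^{2n+2-N}$ in a
polynomial of degree at most $2n$. All assertions follow.
\end{proof}

\subsection{Main result}

\begin{Thm}\label{main}
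Consider a unitary conformal field theory with a defect of codimension $q\ge2$
which satisfies {\rm(i)--(vii)}. Then for every skew null line $\gamma$ and every
$\psi\in\cD$,
$$ \int_{-\infty}^\infty\langle\psi,T_{\mu\nu}(\gamma(s))\,\psi\rangle\,
   \dot\gamma^\mu\dot\gamma^\nu\,ds
   =b^{1-d}\,\langle\psi,\cE\psi\rangle\ \ge\ 0\,. $$
The integral converges absolutely.
\end{Thm}

\begin{Cor}\label{h}
The coefficient $h$ in \eqref{onept} is non-negative. Indeed, \eqref{onept} gives
$\langle\Omega,T_{\alpha\alpha}\Omega\rangle=(q-1)h+(p+1)h=d\,h$ on $\Sigma$, so
$\langle\Omega,\cE\Omega\rangle$ is a positive multiple of $h$.
\end{Cor}

\begin{proof}[Proof of Theorem \ref{main}]
By (ii), the expectation value of $T_{\alpha\alpha}(\alpha,0)$ is a finite sum of
exponentials, so \eqref{E} converges absolutely. Choose an integer $n\ge0$ with
$$ m:=2n+3>\Delta\,, $$
taking $n=0$ if $\Delta<3$. Put $\nu:=m-\Delta+d/2-1$, and fix an integer
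$M>\max(\nu,m)$. For $0<\lambda\le\lambda_0$ define
\begin{equation}\label{Lam}
 \Lambda(\lambda):=\int_{\Gamma^*}dv_1\int_\Gamma dv_2\,K_\lambda(v_1,v_2)\,,
 \qquad
 K_\lambda:=\frac{(v_1v_2)^n}{(iv_{12})^m}\,g_\lambda(v_1,v_2)\,.
\end{equation}
On these contours, with $x_i=\Re v_i$, the quantity $\zeta:=iv_{12}$ satisfies
\begin{equation}\label{zeta}
 \Re\zeta=\delta\,(\jb{x_1}+\jb{x_2})\,,\qquad
 |\arg\zeta|\le\arctan(1/\delta)<\pi/2\,.
\end{equation}
Thus $|v_1v_2|^n|\zeta|^{-m}\le C(\jb{x_1}+\jb{x_2})^{-3}$ is integrable, and
$\Lambda$ is bounded by Lemma \ref{cont}. The proof has three steps. We show that
certain averages of $\Lambda$ are non-negative, that $\Lambda$ depends only on
short distances, and that its leading term for small $\lambda$ is a positive
multiple of $\langle\psi,\cE\psi\rangle$.

\medskip\noindent
{\it 1)} We claim that there are numbers $P(Q)\ge0$ such that, for $Q\to\infty$,
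\begin{equation}\label{pos}
 P(Q)=\int_0^{\lambda_0}\frac{\lambda^{m-\Delta-1}}{(1+Q\lambda)^M}\,
      \Lambda(\lambda)\,d\lambda+O(Q^{-M})\,.
\end{equation}

Let $(v_1,v_2)\in\Gamma^*\times\Gamma$. By \eqref{alpha},
$|\Im\alpha_{12}|\asymp\jb{x_1}^{-1}+\jb{x_2}^{-1}$ and
$|\sin\alpha_i|\asymp\jb{x_i}^{-1}$. Lemma \ref{tube} therefore gives
\begin{equation}\label{gb}
 |g(v_1,v_2,w)|\le C\,\big(|w|/|\Im w|\big)^{\Delta}
 \qquad\text{for } |w|\le w_0\,,\ \Im w<0\,.
\end{equation}
By the same lemma, $\xi(v,\epsilon):=\hat\phi(v,i\epsilon/2)\psi$ is a vector in
$\cH$ for $v\in\Gamma$ and $0<\epsilon\le w_0$, and
$F(v_1,v_2,-i\epsilon)=\langle\xi(\overline{v_1},\epsilon),\xi(v_2,\epsilon)\rangle$.
For $\omega>0$ the factor $e^{i\omega v}$ decays exponentially along $\Gamma$.
Hence
$$ \int_{\Gamma^*}\!dv_1\int_\Gamma\!dv_2\,(v_1v_2)^n\,e^{-\omega\zeta}\,
   F(v_1,v_2,-i\epsilon)
 =\Big\|\int_\Gamma v^ne^{i\omega v}\,\xi(v,\epsilon)\,dv\Big\|^2\ge0\,. $$
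The function $(1+Q\epsilon\zeta)^{-M}$ is a superposition of the
$e^{-\omega\zeta}$ with positive weight. It follows that
$$ P(Q):=\int_0^{w_0}\frac{d\epsilon}\epsilon\int_{\Gamma^*}\!dv_1
   \int_\Gamma\!dv_2\,\frac{(v_1v_2)^n\,\epsilon^m}{(1+Q\epsilon\zeta)^M}\,
   F(v_1,v_2,-i\epsilon)\ \ge\ 0\,. $$
With $\lambda=\epsilon\zeta$ we have $\epsilon^mF=\zeta^{-m}\lambda^{m-\Delta}g$.
So all integrals converge absolutely, by \eqref{zeta} and \eqref{gb}, and
$$ P(Q)=\int_{\Gamma^*}\!dv_1\int_\Gamma\!dv_2\,\frac{(v_1v_2)^n}{\zeta^m}
   \int_0^{w_0\zeta}\frac{\lambda^{m-\Delta-1}}{(1+Q\lambda)^M}\,
   g(v_1,v_2,-i\lambda/\zeta)\,d\lambda\,. $$

Replace the $\lambda$-contour by the real segment $[0,\lambda_0]$, followed by an
arc of radius $\lambda_0$ and the remainder of the original ray. Throughout this
deformation $w=-i\lambda/\zeta$ satisfies $|w|\le w_0$ and
$|\arg(iw)|\le|\arg\zeta|$. Thus $g$ is holomorphic, and uniformly bounded by
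\eqref{gb}. Since $|1+Q\lambda|\ge Q|\lambda|$ and $M>m$, the arc and the ray
contribute $O(Q^{-M})$, uniformly in $v_1,v_2$. On the real segment $g$ equals
$g_\lambda$. This proves \eqref{pos}.

\medskip\noindent
{\it 2)} Next we show that
\begin{equation}\label{loc}
 \Lambda(\lambda)=\frac12\int_\bR dv\oint_{|y|=\delta\jb v/2}dy\ \,
 K_\lambda(v+y,v)\,.
\end{equation}
In \eqref{Lam} we may move either contour onto the real axis while keeping the
other fixed. During this deformation $|v_{12}|\ge\delta>\lambda/w_0$ and
$|v_{12}|\asymp\jb{x_1}+\jb{x_2}$. So Lemma \ref{cont} applies,
$K_\lambda=O((\jb{x_1}+\jb{x_2})^{-3})$, and nothing is contributed from infinity.
This gives two expressions,
$$ \Lambda(\lambda)=\int_\bR dv_2\int_{\Gamma^*}dv_1\,K_\lambda(v_1,v_2)
   =\int_\bR dv_1\int_{\Gamma}dv_2\,K_\lambda(v_1,v_2)\,. $$
As $g_\lambda$ is symmetric and $m$ is odd, $K_\lambda$ is antisymmetric. Renaming
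the variables in the second expression and adding, we obtain
$$ 2\Lambda(\lambda)=\int_\bR dv_2\,
   \Big(\int_{\Gamma^*}-\int_\Gamma\Big)dv_1\,K_\lambda(v_1,v_2)\,. $$
The two contours correspond to the two orderings of the fields, so this is the
integral of a commutator. For fixed real $v_2$, the integrand is holomorphic
between $\Gamma^*$ and $\Gamma$ outside the disc $|v_{12}|\le\lambda/w_0$, whose
radius is at most $\delta/4$. It decays like $|v_1|^{-n-3}$. Cauchy's theorem now
yields \eqref{loc}.

\medskip\noindent
{\it 3)} It remains to evaluate \eqref{loc}. On its domain of integration
$|\alpha_{12}|\le C\delta<\delta_0$ and
$|w|\le2\lambda/\delta=\frac12w_0\lambda/\lambda_0$. We may thus insert the
expansion (v) and integrate term by term. The constant term gives zero, since
$y^{-m}(v+y)^n$ has no residue. For the contribution $\Lambda_O$ of $g_O$ we have
\begin{equation}\label{dom}
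 |\Lambda_O(\lambda)|\le C\,(2\delta_0)^{j+\bj}\,\sup|R_O|\;
 (\lambda/\lambda_0)^{\bj}\,,
\end{equation}
with $C$ independent of $O$.

By (ii), $\langle\psi,\hat O(v,U)\psi\rangle$ is
$(\sin\alpha)^{2j}(\cos u)^{2\bj}$ times a finite sum of exponentials in $\alpha$
and $u$. It therefore has an expansion $\sum_{k\ge0}\chi_k(v)\,U^k$, uniformly
convergent for $v\in S$ and $|U|\le w_0$, with
$\chi_k(v)=O(\jb{\Re v}^{-2j})$. Insert this in \eqref{ope}, with $v_{12}=y$ and
$w=-\lambda/y$. The $k$-th term is proportional to
$$ \lambda^{\bj+k}\;y^{\ell-k}\,\chi_k(v+sy)\,. $$
Its contribution to \eqref{loc} is given by Lemma \ref{mom} with $N=\ell-k<2j$.
There are three cases.

If $\ell<2$, all terms vanish and $\Lambda_O=0$. This removes in particular all
scalar operators, however small their dimension.

For $O=T_{vv}$ only $k=0$ contributes, and $\int\chi_0\,dv=\langle\psi,\cE\psi\rangle$.
Using $i^{1-m}=(-1)^{n+1}$ we find
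$$ \Lambda_T(\lambda)=c_*\,\lambda^{d/2-1}\,\langle\psi,\cE\psi\rangle\,,\qquad
   c_*:=-\pi\,c_T\int_0^1\big(s(1-s)\big)^n\,d\mu_{d/2+1}(s)\,. $$
By (vi), $c_*>0$.

For any other $O$ with $\ell\ge2$ we have $\Lambda_O(\lambda)=o(\lambda^{d/2-1})$.
If $\bj>d/2-1$, this follows from \eqref{dom}. Otherwise, by \eqref{unit} and
(vii), $O$ belongs to a conserved current with $\ell>2$, and $n=0$. Then only
$k=\ell-2>0$ contributes, which gives a higher power of $\lambda$.

By \eqref{abs}, \eqref{unit} and \eqref{dom}, dominated convergence applies to the
sum of the $\lambda^{1-d/2}\Lambda_O(\lambda)$. We conclude that
$\lambda^{1-d/2}\Lambda(\lambda)$ is bounded and tends to
$c_*\langle\psi,\cE\psi\rangle$ as $\lambda\to0$. Finally substitute $\lambda=x/Q$
in \eqref{pos}. Since $0<\nu<M$,
$$ 0\le\lim_{Q\to\infty}Q^\nu P(Q)
   =c_*\,\langle\psi,\cE\psi\rangle\int_0^\infty\frac{x^{\nu-1}}{(1+x)^M}\,dx\,. $$
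Hence $\langle\psi,\cE\psi\rangle\ge0$.
\end{proof}

\section{A result for defects of vanishing weight}

Here we determine when equality holds in Corollary \ref{h}. This uses Theorem
\ref{main} for excited states as well as for the vacuum.

The defect breaks transverse translations, and the transverse momentum which it
absorbs is measured by the displacement operator $D^i$ \cite{BGLM}. This is a
defect primary of dimension $p+1$, a scalar along the defect and a vector under
$SO(q)$. Its states $|D^i\rangle\in\cD$ satisfy
$\langle D^i|D^k\rangle=C_D\,\delta^{ik}$. In flat Euclidean space put
$$ Y^i_{\mu\nu}(x):=\langle D^i|\,T_{\mu\nu}(x)\,|\Omega\rangle\,, $$
which is the correlator with $D^i$ inserted at infinity. The Ward identity that
defines $D^i$ states, up to a conventional sign, that
\begin{equation}\label{ward}
 \oint_{|x_\perp|=r}Y^i_{jk}(x)\,n^j\,dS=C_D\,\delta^{ik}\,.
\end{equation}
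A defect with $C_D=0$ is called topological. It can be displaced without changing
any correlation function, and so it has $h=0$.

\begin{Prop}
Assume {\rm(i)--(vii)} and \eqref{ward}. If $C_D>0$, then $h>0$.
\end{Prop}
\begin{proof}
Suppose that $h=0$. We work in radial quantization about the origin, so that all
cylinders $\Sigma$ lie in $x_\parallel=0$ and $r=e^{it}$. For each of them,
and for either orientation, $\cE$ is a positive form on $\cD$ with
$\langle\Omega,\cE\Omega\rangle=0$. By the Cauchy--Schwarz inequality,
$\langle\chi,\cE\Omega\rangle=0$ for all $\chi\in\cD$.

Let $\chi$ be an eigenvector of $J$ in the span of the $|D^i\rangle$. Its
eigenvalue $a$ of $A=H-J$ is $p$, $p+1$ or $p+2$, so $0<a\le d$. By (ii),
$$ \langle\chi,\cE\Omega\rangle
  =\langle\chi,T_{\alpha\alpha}(0,0)\Omega\rangle
   \int_0^\pi(\sin\alpha)^d\,e^{ia\alpha}\,d\alpha\,. $$
The integral equals
$$ \frac{\pi\,\Gamma(d+1)\,e^{i\pi a/2}}
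   {2^d\,\Gamma\big(1+\frac{d+a}2\big)\,\Gamma\big(1+\frac{d-a}2\big)}\ \ne\ 0\,. $$
Therefore $\langle D^i|T_{\alpha\alpha}|\Omega\rangle$ vanishes on $\Sigma$.

Now vary the great circle and its orientation. For every unit vector $e$ tangent
to $S^{q-1}$, the matrix element of $T_{tt}+2T_{te}+T_{ee}$ vanishes. In Euclidean
terms this says $Y^i_{re}=0$ and $Y^i_{ee}=Y^i_{rr}$. So at $x_\parallel=0$ the
transverse block is a multiple of the identity,
$$ Y^i_{jk}=\sigma^i(x_\perp)\,\delta_{jk}\,. $$

Since $D^i$ is primary, $Y^i_{\mu\nu}$ is independent of $x_\parallel$.
Conservation of $T_{\mu\nu}$ thus reduces to $\partial^jY^i_{jk}=0$, and $\sigma^i$
is constant on the connected set $x_\perp\ne0$. But $Y^i_{\mu\nu}$ is homogeneous
of degree $p+1-d=1-q\ne0$. Hence $\sigma^i=0$, and \eqref{ward} gives $C_D=0$.
\end{proof}

\section{Concluding remarks}

We have derived ANEC along skew null lines from the usual axioms of a unitary
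defect conformal field theory, supplemented by the scalar field of (iii) and
(vii). In this setting $h\ge0$, with equality only for topological defects. By the
relation found in \cite{JOBRR}, this fixes the sign of the anomaly coefficient
$d_2$ of surface defects. Taking the defect to be trivial, one recovers ANEC for
the bulk theory.

The domain $\cD$ is adapted to the chosen line. If $T_{\mu\nu}$ obeys a polynomial
bound in $H$, as is assumed in \cite{Verch}, then so does $\cE$. Theorem
\ref{main} then extends by continuity to all smooth vectors of the representation
in (i), and these form a single domain for all skew lines.

The argument does not cover null lines which meet the defect or are parallel to
it. In particular it says nothing about boundaries and interfaces, where $q=1$ and
there are no skew lines. It would also be desirable to replace $\phi$ by the
energy-momentum tensor itself, which would remove the need for a scalar field.
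Finally, the proof in Section 3 used only that a positive form with a vanishing
diagonal element has a vanishing row. Information on
$\langle D|T_{\mu\nu}|D\rangle$ would turn it into a quantitative lower bound on
$h$.

\end{document}
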